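# Rigidity of Quasi-Bi-Hamiltonian Structures and Uniqueness of Separated Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polynomial quasi-bi-Hamiltonian (QBH) structures with maximal Nijenhuis tensor are classified for all constrained flows of the Schrödinger problem whose potential has degree $m$ in the spectral parameter. The structure conjectured by Zeng and Ma is given explicitly for every family. With three or more degrees of freedom it is proved to be the only one, up to a change of basis in its Poisson pencil. With two degrees of freedom there is exactly one further parameter, which gives non-Pfaffian structures. For $m\ge3$ the classification covers all algebraic structures, and for $m=1,2$ it does not. For $m\ge 3$ and at least three degrees of freedom, the Lax matrix gives the only algebraic separation of variables.

## I. Introduction

Let $\theta_0$ be the canonical Poisson tensor of a $2n$-dimensional phase space, and let $X=\theta_0dH$. A Poisson tensor $\theta$ compatible with $\theta_0$ [1] will be called *maximal* if the Nijenhuis tensor $\Phi=\theta\theta_0^{-1}$ has $n$ functionally independent eigenvalues $\varphi_i$. Near a generic point there are then Nijenhuis coordinates $(\varphi,\chi)$ [2], in which
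$$\theta_0=\sum_i\partial_{\varphi_i}\wedge\partial_{\chi_i},\qquad \theta=\sum_i\varphi_i\,\partial_{\varphi_i}\wedge\partial_{\chi_i}.\tag{1.1}$$
By a *QBH structure* for $X$ we mean a maximal $\theta$ such that
$$\theta\,dF=\rho X\tag{1.2}$$
for some locally defined functions $F$ and $\rho\ne0$ [3,4]. It is *Pfaffian* if one can take $\rho=\prod\varphi_i$, and *bi-Hamiltonian* if one can take $\rho=1$.

Zeng and Ma [5] studied the constrained flows of the spectral problem [6]
$$\psi_{xx}=P(\lambda)\psi,\qquad P(\lambda)=\lambda^m-\sum_{i=0}^{m-1}u_i\lambda^i.\tag{1.3}$$
These flows fall into families labelled by the order $k$ of the constraint. For $k=0,1,2$ they found a Pfaffian structure $\theta_1$ whose Nijenhuis coordinates are the separated variables of the Lax matrix [7]. They conjectured that every family has such a $\theta_1$, independent of $m$, with $\rho$ and $F$ read off from the Lax matrix at $\lambda=0$.

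Much is now known about existence. Stationary flows of all orders are Stäckel systems [8,9], and flat coordinates for the relevant Stäckel systems were found in [10,11]. Bi-Hamiltonian separability is treated in [4,12]. Large families of compatible Poisson tensors that are diagonal in the Lax variables appear in [13,14].

These constructions do not say whether the same Hamiltonian has other structures, with other Nijenhuis coordinates. This can happen: Bäcklund transformations give new separated variables for the Hénon–Heiles system [15,16].

The aim of this paper is to find all the structures. Call a function or tensor *algebraic* if it is holomorphic on some open set and its components are algebraic functions of the canonical coordinates. Let $h_1=-H,h_2,\dots,h_n$ be the integrals defined in (2.10) below. Our main result, Proposition 9, is the following.

> Let $n\ge2$. The polynomial QBH structures of any constrained flow of (1.3) are exactly
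> $$\theta=a\theta_1+b\theta_0,\quad a\neq0\qquad(n\ge3),$$
> $$\theta=(a+ch_1)\theta_1+(b+ch_2)\theta_0,\quad (a,c)\ne(0,0)\qquad(n=2),$$
> with constants $a,b,c$. For $m\ge3$ there are no other algebraic QBH structures.

No bound on degrees is assumed, and the eigenvalues may depend on the momenta. We also prove that no flow with $n\ge2$ has a maximal algebraic bi-Hamiltonian structure on its natural phase space (compare the genericity theorem of [17]). For $m,n\ge3$ we prove that algebraic separated variables are unique, without any QBH hypothesis. To our knowledge these three results are new.

Section II proves the conjecture of [5]. Its methods are close to those of [4,8–11], and it supplies the formulas needed later. Section III studies the spectral curves. Section IV treats the uniqueness of the separated variables, and Section V gives the classification.

## II. The QBH structure for all the families

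### A. The constrained flows in canonical form

Fix $m\ge1$, $k\ge0$ and distinct numbers $\lambda_1,\dots,\lambda_N$, where $N\ge0$. Put
$$n=N+k,\qquad\kappa=m+2k,\qquad\Lambda=\mathrm{diag}(\lambda_j),\qquad K(\lambda)=\prod_j(\lambda-\lambda_j).$$
For a Laurent series at $\lambda=\infty$, we write $[\ ]_+$ for its polynomial part, $[\ ]_-$ for the rest, and $\mathrm{res}$ for the coefficient of $\lambda^{-1}$.

The hierarchy of (1.3) is generated by the series $b=\sum b_i\lambda^{-i}$ with leading term $\lambda^{-m}$ that satisfies $\frac14b_x^2-\frac12bb_{xx}+Pb^2=\lambda^{-m}$. The constrained flow with $l=m+k$ is [5]
$$\Psi_{xx}=P(\Lambda)\Psi,\qquad b_{l+1+i}=\tfrac12\langle\Lambda^i\Psi,\Psi\rangle,\quad i=0,\dots,m-1,\tag{2.1}$$
where $\Psi=(\psi_1,\dots,\psi_N)^T$. Writing $b=\lambda^{-m}s^2$ with $s=1+\sum_{i\geq 1} s_i\lambda^{-i}$, we get
$$\mathcal E(s)\equiv s_{xx}-Ps+\lambda^ms^{-3}=0.\tag{2.2}$$

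Set $H_l=-\mathrm{res}\,\lambda^k(Ps^2+s_x^2+\lambda^ms^{-2})$. By (2.2),
$$\delta H_l=\sum_ib_{l+1+i}\,\delta u_i+\Big(\sum_{i=1}^kp_i\,\delta s_i\Big)_x,\qquad p_i=-2s_{k+1-i,x}.$$
Thus (2.1) is the Euler–Lagrange system of $H_l+\frac12\langle\Psi_x,\Psi_x\rangle+\frac12\langle P(\Lambda)\Psi,\Psi\rangle$. Its Jacobi–Ostrogradsky form is
$$\alpha=\sum_{a=1}^n\pi_a\,dz_a,\qquad z=(\Psi,s_1,\dots,s_k),\quad\pi=(\Psi_x,p_1,\dots,p_k).\tag{2.3}$$

Define a function $B$ of $z$ and a series $\sigma=1+\sum\sigma_i\lambda^{-i}$ by
$$B(\lambda)=[\lambda^ks^2]_++\frac12\sum_j\frac{\psi_j^2}{\lambda-\lambda_j}=\lambda^k\sigma^2.\tag{2.4}$$
Then $\sigma_i=s_i$ for $i\le k$, and
$$\sigma_{k+1}=\tfrac14\langle\Psi,\Psi\rangle-\tfrac12\sum_{i=1}^ks_is_{k+1-i}.$$

Regard $s_1,\dots,s_k$ in (2.4) as independent unknowns. Their definitions and the constraints in (2.1) together say that $\sigma-s=O(\lambda^{-k-m-1})$. If $\sigma-s$ has leading term $\epsilon\lambda^{-j}$, then $\mathcal E(\sigma)$ has leading term $-4\epsilon\lambda^{m-j}$. The conditions are therefore equivalent to
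$$\mathcal E(\sigma)=O(\lambda^{-k-1}),\tag{2.5}$$
that is, to
$$P=[\lambda^\kappa B^{-2}]_+,\qquad\sigma_{xx}+\sigma[\lambda^\kappa B^{-2}]_-=O(\lambda^{-k-1}).\tag{2.6}$$

For $V=\mathrm{res}(\lambda^\kappa/B)$ we have
$$\frac{\partial V}{\partial\psi_j}=-P(\lambda_j)\psi_j,\qquad\frac{\partial V}{\partial s_i}=-2\,\mathrm{res}\big(\lambda^{k-i}\sigma[\lambda^\kappa B^{-2}]_-\big).$$
Hence (2.1) is the canonical system $X=\theta_0dH$ on the space of $(z,\pi)$, with the polynomial Hamiltonian
$$H=\frac12\langle\Psi_x,\Psi_x\rangle-\frac14\sum_{i=1}^kp_ip_{k+1-i}+\mathrm{res}\frac{\lambda^\kappa}{B}.\tag{2.7}$$

### B. The Lax matrix and the separated variables

The Lax matrix is
$$\begin{pmatrix}A&B\\C&-A\end{pmatrix},\qquad A=-\tfrac12B_x,\quad C=PB-\tfrac12B_{xx}.\tag{2.8}$$
The residue of $C$ at $\lambda_j$ is $-\frac12\psi_{j,x}^2$, so $A^2+BC$ has only simple finite poles. At infinity,
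$$A^2+BC=\lambda^\kappa-\lambda^{2k}\sigma^3\mathcal E(\sigma).\tag{2.9}$$
By (2.5) we can write
$$A^2+BC=\lambda^\kappa+\frac{h(\lambda)}{K(\lambda)},\qquad h(\lambda)=\sum_{j=1}^nh_j\lambda^{n-j}.\tag{2.10}$$
Dividing by $B$ and applying $\mathrm{res}$ gives $h_1=-H$.

The $x$-derivative of (2.10) is $B(C_x-2AP)$. The second factor has no finite poles by (2.1), and it is $O(\lambda^{-1})$ by (2.10). It therefore vanishes, and the $h_j$ are integrals.

Write
$$KB=R=\prod_{i=1}^n(\lambda-\mu_i),\qquad R_i=\frac{R}{\lambda-\mu_i},\qquad\nu_i=-A(\mu_i).\tag{2.11}$$
Every monic $R$ of degree $n$ occurs, so the $\mu_i$ are generically local coordinates on the space of $z$.

Consider $B_x\,dB/(2B)=2\lambda^k\sigma_x\,d\sigma$ as a rational function of $\lambda$. Its residue is $-\nu_id\mu_i$ at $\mu_i$ and $\psi_{j,x}d\psi_j$ at $\lambda_j$. The sum of these residues is its coefficient of $\lambda^{-1}$, which is $-\sum p_ids_i$. Hence
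$$\alpha=\sum_i\nu_i\,d\mu_i.$$
Thus $(\mu,\nu)$ are canonical, and (2.10) gives the separation relations
$$h(\mu_i)=K(\mu_i)(\nu_i^2-\mu_i^\kappa).\tag{2.12}$$

### C. The second Poisson tensor

Define a polynomial matrix $L(z)$, with $L^*dz_a=\sum_bL_{ab}dz_b$, by
$$L^*d\Psi=\Lambda\,d\Psi-\Psi\,d\sigma_1,\qquad L^*ds_i=d\sigma_{i+1}-s_i\,d\sigma_1,\tag{2.13}$$
and put
$$\theta_1=\begin{pmatrix}0&L\\-L^T&M\end{pmatrix},\qquad M_{ab}=\sum_c\pi_c\Big(\frac{\partial L_{ca}}{\partial z_b}-\frac{\partial L_{cb}}{\partial z_a}\Big).\tag{2.14}$$
Neither $\theta_1$ nor $B$ involves $m$.

**Proposition 1.** *The tensor $\theta_1$ is a Pfaffian QBH structure with Nijenhuis coordinates $(\mu,\nu)$, and*
$$(\theta_1-\lambda\theta_0)\,dh(\lambda)=R(\lambda)X.\tag{2.15}$$
*If all $\lambda_j\ne0$, then (1.2) holds with $\rho=B(0)$ and $F=(A^2+BC)(0)$, as conjectured in [5].*

*Proof.* Let $L'$ be the operator with $L'^*d\mu_i=\mu_id\mu_i$. Since $dB/B=-\sum d\mu_i/(\lambda-\mu_i)$ and $\sum d\mu_i=-2d\sigma_1$, we have
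$$L'^*dB=\lambda\,dB-2B\,d\sigma_1,\qquad L'^*d\sigma=\lambda\,d\sigma-\sigma\,d\sigma_1.$$
The residues of the first identity at the $\lambda_j$ and the coefficients of the second give (2.13). So $L'=L$.

Lowering the indices of $\sum\mu_i\partial_{\mu_i}\wedge\partial_{\nu_i}$ with $\omega=d\alpha$ gives the form
$$d\Big(\sum\mu_i\nu_id\mu_i\Big)=d\Big(\sum\pi_aL_{ab}dz_b\Big).$$
Raising them again in the coordinates $(z,\pi)$ gives (2.14). Thus $\theta_1$ has the form (1.1).

Let $\partial$ be $\partial/\partial\mu_i$ or $\partial/\partial\nu_i$. By (2.12), the polynomial $\partial h(\lambda)$ vanishes at $\mu_j$ for all $j\ne i$. Hence $\partial h=R_i\,\partial h_1$, and so $(\mu_i-\lambda)\partial h=R\,\partial H$. This is (2.15). Setting $\lambda=0$ shows that the structure is Pfaffian, and division by $K(0)$ gives the last statement. ∎

## III. The spectral curves

From now on $n\ge2$ and all variables are complex. Real algebraic structures are included by complexification. Indeed, (1.2) is locally solvable exactly when the one-form $\theta^{-1}X$ satisfies the Frobenius condition, which is an algebraic identity.

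### A. Angle variables and monodromy

The points $Q_i=(\mu_i,y_i)$, with $y_i=K(\mu_i)\nu_i$, lie on the hyperelliptic curve
$$\Gamma:\quad y^2=KW,\qquad W=\lambda^\kappa K+h.\tag{3.1}$$
For general $h$ its genus is
$$g=n+\lfloor(m-1)/2\rfloor.\tag{3.2}$$
Its points at infinity are $\infty_\pm$, and they coincide for odd $m$. We embed $\Gamma$ in its Jacobian $J$ with $\infty_+$ as origin, and write $\mathcal A=Q_1+\dots+Q_n\in J$.

We work in a small polydisc around a generic point in the coordinates $(\mu,h)$, and shrink it when necessary. A *leaf* is a level set of $h$. A tangent vector to the space of $h$ is identified with a polynomial $v=\sum v_j\lambda^{n-j}$. With $\nu=y/K$ and fixed lower limits, put
$$S=\sum_i\int^{\mu_i}\nu\,d\lambda,\qquad t_j=\frac{\partial S}{\partial h_j},\qquad t_v=\sum_jv_jt_j=\sum_i\int^{\mu_i}\frac{v\,d\lambda}{2y}.\tag{3.3}$$
Then $\omega=\sum dh_j\wedge dt_j$ and $X=-\partial/\partial t_1$. On a leaf, each $dt_v$ is the pullback under $\mathcal A$ of a holomorphic one-form on $J$. In particular $\mathcal A$ is an immersion.

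A property holds for *very general* $h$ if it holds outside a countable union of proper algebraic subsets. Such $h$ are dense.

**Proposition 2.** *Every finite-index subgroup of the monodromy group of (3.1) acts irreducibly on $H_1(\Gamma,\mathbb C)$. For very general $h$, an algebraic germ of a map into $J$ is constant if it pulls back some nonzero holomorphic one-form to zero.*

*Proof.* We use the classical Picard–Lefschetz argument. Take $W=W_0+\tau$ with $W_0=\lambda^\kappa K+a\lambda$ and $a$ generic. The critical points $c_i$ of $W_0$ are simple and differ from the $\lambda_j$. The values $W_0(c_i)$ and $W_0(\lambda_j)$ are all distinct, because their $a$-derivatives are $c_i$ and $\lambda_j$. So at each singular value of $\tau$ exactly two branch points collide. The local monodromy is a nonzero power of the transvection in a vanishing cycle, which lies over an arc joining these two points.

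The colliding pairs are the edges of a connected graph on the roots of $KW$. To see this, note that the monodromy of the polynomial $W_0$ is transitive, and that each $\lambda_j$ meets a root of $W$.

Modulo 2, a cycle over an arc depends only on the two endpoints, and such cycles generate the homology. Two of them have odd intersection if they share exactly one endpoint. Hence the vanishing cycles span $H_1(\Gamma,\mathbb C)$, and any two are linked by a chain with nonzero successive intersections.

A finite-index subgroup contains a power of each of these transvections. A nonzero invariant subspace pairs nontrivially with some vanishing cycle. It then contains that cycle, and hence all of them.

A nonzero proper abelian subvariety of the geometric generic Jacobian would be defined over a finite extension of $\mathbb C(h)$. It would give a nonzero proper subspace invariant under a finite-index subgroup. Thus $J$ is simple for very general $h$.

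Finally, suppose a nonzero holomorphic one-form vanishes along a nonconstant algebraic germ. It then vanishes on the Zariski closure $Z$ of the image, and so on the abelian subvariety generated by $Z-Z$. That subvariety is $J$, a contradiction. ∎

### B. Algebraic integrals

A vector field on a leaf is called *constant* if it has constant components in the coordinates $t$.

**Proposition 3.** *On a very general leaf, a nonzero constant vector field has no nonconstant algebraic integral. Every algebraic integral of $X$ is a function of $h$.*

*Proof.* Let $G$ be a nonconstant algebraic integral on the leaf. The fields $\partial/\partial t_j$ are algebraic, so all $t$-derivatives of $G$ are algebraic integrals. Among $G$ and its derivatives choose a maximal independent set $G_1,\dots,G_r$. Then $1\le r<n$.

The foliation by their common level sets is invariant under every $\partial/\partial t_j$, so its tangent space is constant. Some $dt_v$ with $v\ne0$ therefore vanishes on these level sets, which are algebraic and of positive dimension. This contradicts Proposition 2. The second statement follows by density. ∎

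### C. Invariant Lagrangian distributions

A meromorphic differential on $\Gamma$ with an algebraic primitive is exact, as one sees by averaging the conjugates of the primitive. We need the following non-exactness statement.

**Proposition 4.** *Let $h$ be general, and let $v,p$ be polynomials of degree at most $n-2$. If $(v^2/W+p)\,d\lambda/y$ is exact, then $v=0$.*

*Proof.* We may take the primitive $f$ to be odd in $y$. Its finite poles are at most simple and lie over the roots of $W$. Hence $f=qK/y$ with $q$ a polynomial. Differentiation gives
$$2v^2+qKW'\equiv0\pmod W.\tag{3.4}$$
At infinity, $f=\mathrm{const}+O(\lambda^{-1-m/2})$ and $y/K=\pm\lambda^{\kappa/2}+O(\lambda^{-1-m/2})$. Therefore
$$q=c\lambda^{\kappa/2}+(\text{a polynomial of degree}<k),\tag{3.5}$$
with $c=0$ for odd $m$.

Equation (3.4) is homogeneous when $v$ and $q$ have weights 1 and 2. So the set of $h$ for which (3.4) and (3.5) have a solution $(v,q)\ne0$ is Zariski closed. It suffices to find one $h$ outside this set. The corresponding curve is allowed to be singular.

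For $k=0$, take $h=\epsilon K/(\lambda-\lambda_N)$ with $\epsilon$ generic. By (3.4), $v$ vanishes at $\lambda_1,\dots,\lambda_{N-1}$, so $v=0$. Evaluating (3.4) at a root of $\lambda^m(\lambda-\lambda_N)+\epsilon$ gives $c=0$.

For $k\ge1$, take $h=Kw$ with $w$ generic of degree $k-1$. Then $\widetilde W=\lambda^\kappa+w$ is prime to $K$, and
$$G=\lambda\widetilde W'-\kappa\widetilde W=\lambda w'-\kappa w$$
has degree $k-1$ and simple roots. By (3.4), $v=K\tilde v$ with $\deg\tilde v\le k-2$. Write $q=q_0+\lambda\tilde q+c\lambda^{\kappa/2}$ with $q_0$ constant and $\deg\tilde q\le k-2$. Then (3.4) gives
$$q_0\widetilde W'+c\lambda^{\kappa/2-1}G+\tilde qG+2\tilde v^2\equiv0\pmod{\widetilde W}.$$

The left side has degree less than $\kappa$, so it is zero. The polynomials multiplying $q_0$ and $c$ have degrees $\kappa-1$ and $\kappa/2+k-2$, and the remaining terms have degree at most $2k-3$. These three numbers strictly decrease, so $q_0=c=0$. Now $\tilde v$ vanishes at the $k-1$ roots of $G$. Hence $\tilde v=\tilde q=0$. ∎

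**Proposition 5.** *The only algebraic Lagrangian distribution $\mathcal D$ with $X\in\mathcal D$ and $[X,\mathcal D]\subset\mathcal D$ is $\ker dh$.*

*Proof.* The subspace $dh(\mathcal D)$ is constant along $X$, so by Proposition 3 it depends only on $h$. Since $dH$ vanishes on $\mathcal D$, its elements have degree at most $n-2$.

Suppose that it contains some $v\ne0$ at a very general $h$. Along that leaf choose an algebraic field $\xi\in\mathcal D$ with $dh(\xi)=v$, and put $f=dt_v(\xi)$. Two choices of $\xi$ differ by some $\zeta\in\mathcal D\cap\ker dh$, and $dt_v(\zeta)=\omega(\xi,\zeta)=0$. So $f$ does not depend on the choice. The flow of $X$ preserves $\mathcal D$, $dh$ and $dt_v$, and therefore $Xf=0$.

Differentiating (3.3) gives
$$f=(\text{an algebraic function})-\frac14\sum_i\int^{\mu_i}\frac{v^2\,d\lambda}{Wy}.$$
The derivatives $\partial f/\partial t_j$ are thus algebraic integrals of $X$ on the leaf. They are constants by Proposition 3, and the first one is zero. Hence $f=t_p+\mathrm{const}$ with $\deg p\le n-2$.

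Freezing $\mu_2,\dots,\mu_n$, we see that $(v^2/W+2p)\,d\lambda/y$ has an algebraic primitive. This contradicts Proposition 4. ∎

## IV. Uniqueness of the separated variables

### A. The foliation defined by a Nijenhuis tensor

Let $\theta$ be maximal. Let $T_i=\mathrm{span}(\partial_{\varphi_i},\partial_{\chi_i})$ be the eigenplanes of $\Phi$, and write $X=\sum X_i$ with $X_i\in T_i$. We say that $\theta$ *separates* $H$ if the Levi-Civita conditions for the Hamilton–Jacobi equation hold in the coordinates $(\varphi,\chi)$. With the Hessian taken in these coordinates, the conditions read
$$\mathrm{Hess}\,H(X_i,X_j)=0,\qquad i\ne j.\tag{4.1}$$

Every QBH structure separates $H$ (for the Pfaffian case see [4]). Indeed, (1.2) says that $dF=(\rho/\varphi_i)dH$ on $T_i$. Since $dH(X_i)=0$, this gives
$$\frac{\rho}{\varphi_i}\mathrm{Hess}\,H(X_i,X_j)=\mathrm{Hess}\,F(X_i,X_j)=\frac{\rho}{\varphi_j}\mathrm{Hess}\,H(X_i,X_j),$$
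and (4.1) follows.

**Proposition 6.** *Let $\theta$ be algebraic and maximal, and suppose that it separates $H$. Then no $\varphi_i$ is an integral of $X$, and $X_1,\dots,X_n$ span $\ker dh$. In particular, $X$ has no maximal algebraic bi-Hamiltonian structure.*

*Proof.* Put $Y_i=X_i$ if $\partial H/\partial\chi_i\not\equiv0$, and $Y_i=\theta_0d\varphi_i$ otherwise. These fields span an algebraic Lagrangian distribution containing $X$. By (4.1), the derivative of $X_j$ along $X_i$ is proportional to $X_j$ for $i\neq j$. A field $Y_i$ of the second kind commutes with all the others. So the distribution is integrable, and it equals $\ker dh$ by Proposition 5.

Suppose that $X\varphi_1=0$. By Proposition 3, $\varphi_1$ is a function of $h$. Then $\theta_0d\varphi_1$ is a nonzero constant field on each leaf, and it annihilates every $\varphi_j$. By Proposition 3 again, all the $\varphi_j$ are functions of $h$. They are therefore algebraic coordinates on the space of $h$.

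Put $\tau_j=\partial S/\partial\varphi_j$, at fixed $\mu$. Comparing $\omega=\sum d\varphi_j\wedge d\tau_j$ with (1.1) shows that $\chi_j+\tau_j$ depends only on $\varphi$. Choose an algebraic field $\xi\in T_i$ with $\xi\varphi_i=1$. For $j\ne i$ we have $\xi\chi_j=0$, so $\xi\tau_j$ is constant on the leaves. On the other hand,
$$\xi\tau_j=(\text{an algebraic function})+\sum_r\int^{\mu_r}\frac{\partial^2\nu}{\partial\varphi_i\partial\varphi_j}\,d\lambda.$$
The integrand is therefore exact. This means that the periods of the nonzero holomorphic differential $\eta_j=(\partial\nu/\partial\varphi_j)\,d\lambda$ depend on $\varphi_j$ alone.

Identify the cohomology groups of nearby curves, and let $U_j\subset H^1(\Gamma,\mathbb C)$ be spanned by all values of the class of $\eta_j$. Holomorphic differentials on one curve have zero cup product. Since $\varphi_1$ and $\varphi_2$ vary independently, $U_1$ is orthogonal to $U_2$.

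But $\eta_1$ depends algebraically on $h$. By analytic continuation, the space of cycles on which its period vanishes identically is invariant under a finite-index subgroup of the monodromy group. Proposition 2 gives $U_1=H^1(\Gamma,\mathbb C)$, which contradicts $U_2\ne0$.

Thus no $\varphi_i$ is an integral, and $Y_i=X_i$ for all $i$. A bi-Hamiltonian field preserves $\Phi$ and hence its eigenvalues, so the last statement follows. ∎

### B. The Abel map in the Nijenhuis coordinates

Let $\Theta=\Gamma+\dots+\Gamma\subset J$, with $g-1$ summands. We use three known facts.

(a) No nonzero translation preserves $\Theta$. Also, the divisor $Q_1+\dots+Q_n$ is alone in its linear system, because $n\le g$ and it contains no fibre of $\lambda$.

(b) Schreieder [18, Theorem 1] proved the following. Suppose that the theta divisor of an indecomposable principally polarized abelian variety is the sum of a curve $Z$ and a subvariety of codimension two. Then $Z$ is smooth, and the polarized variety is the Jacobian of $Z$, with $Z$ a translate of the Abel–Jacobi curve. In our case Torelli's theorem then makes $Z$ a translate of $\pm\Gamma$. As $\Gamma$ is hyperelliptic, $Z$ is a translate of $\Gamma$.

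(c) Let $g=n$, and put $\varepsilon=\infty_-\in J$ and $\Delta=\Theta\cup(\Theta+\varepsilon)$. The Abel map identifies $J\setminus\Delta$ with the set of effective divisors of degree $n$ that contain no point at infinity and no fibre of $\lambda$. The coefficients of the Jacobi–Mumford polynomials $KB$, $KA$, $KC$ are regular functions there [19,20].

**Proposition 7.** *Let $\theta$ be as in Proposition 6, and assume that $m\ge3$ or that $\theta$ is polynomial. On a very general leaf, locally,*
$$\mathcal A=\widetilde Q_1+\dots+\widetilde Q_n+\gamma_0,\tag{4.2}$$
*where $\widetilde Q_i\in\Gamma$ depends only on $\varphi_i$ and $\gamma_0\in J$ is constant. If $m\ge3$, then $\widetilde Q_i=Q_i$ after reordering.*

*Proof.* By Proposition 6, $(\varphi,h)$ are local coordinates, and $\chi_i$ depends only on $(\varphi_i,h)$. The $h$-derivatives of $\sum\int\chi_i\,d\varphi_i$ are conjugate to $h$, so they differ from the $t_j$ by functions of $h$. Thus on a leaf each $t_j$ is a sum of functions of the single variables $\varphi_i$.

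Let $\gamma_i(\varphi_i)$ be the restriction of $\mathcal A$ to the $i$-th coordinate line through a fixed point. The algebraic germ $\mathcal A-\sum\gamma_i$ pulls back the form $\lambda^{n-1}d\lambda/y$ to zero. By Proposition 2 it is constant. Absorbing the constant, we have
$$\mathcal A=\gamma_1(\varphi_1)+\dots+\gamma_n(\varphi_n).\tag{4.3}$$
Let $Z_i\subset J$ be the irreducible curve containing the image of $\gamma_i$. Since $\mathcal A$ is an immersion, a sum of $r$ of the $Z_i$ has dimension $r$. By (3.2) there are three cases.

*Case $m\ge5$, so $g\ge n+2$.* Fix $i$ and put $c_j=y_j^{-1}\partial\mu_j/\partial\varphi_i$. By (4.3), the functional $\ell(v)=\sum_jc_jv(\mu_j)$ on polynomials of degree less than $g$ depends only on $\varphi_i$. It vanishes on $R$ and on $\lambda R$. Differentiate these two identities with respect to the other $\varphi$'s. We find that both
$$\sum_jc_jR'(\mu_j)\,d\mu_j\qquad\text{and}\qquad\sum_jc_j\mu_jR'(\mu_j)\,d\mu_j$$
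are multiples of $d\varphi_i$ on the leaf. The $\mu_j$ are distinct, so exactly one $c_j$ is nonzero. After reordering, $\mu_i$ is a function of $\varphi_i$.

*Case $m=3,4$, so $g=n+1$.* Here $Z_1+\dots+Z_n=\Theta$. By (b), each $Z_i$ is a translate of $\Gamma$, which gives (4.2). Then $\Theta+\gamma_0=\Theta$. By (a), $\gamma_0=0$ and the $\widetilde Q_i$ are the $Q_i$.

*Case $m=1,2$, so $g=n$, with $\theta$ polynomial.* The functions $s_i$, $p_i$, $\psi_j^2$ and $\psi_{j,x}^2$ are polynomials in the coefficients of $KA$, $KB$, $KC$. By (c), all the canonical coordinates are integral over the ring of regular functions on $J\setminus\Delta$. The same is then true of the eigenvalues $\varphi_i$ of the polynomial matrix $\Phi$.

Continue the monic equation for $\varphi_i$ to the product of the compact Riemann surfaces of the germs $(\varphi_j,\gamma_j)$. The nonconstant function $\varphi_i$ has a pole $o$ on the $i$-th surface. A root of a monic equation is finite wherever the coefficients are finite, so
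$$\gamma_i(o)+\sum_{j\ne i}Z_j\subset\Delta.$$
The left side is irreducible of dimension $g-1$, so it is a translate of $\Theta$. Applying (b) for each $i$ shows that all the $Z_j$ are translates of $\Gamma$. This gives (4.2). ∎

The reordering could a priori depend on the leaf. For each ordering, however, proportionality of $X_i$ and $\partial/\partial\mu_i|_h$ is an analytic condition on $h$. There are finitely many orderings and very general $h$ are dense, so one ordering serves on all leaves.

### C. The Nijenhuis coordinates

**Proposition 8.** *Let $m\ge3$ and $n\ge3$. Every maximal algebraic $\theta$ that separates $H$ has the form*
$$\theta=\sum_i\varphi_i(\mu_i,\nu_i)\,\partial_{\mu_i}\wedge\partial_{\nu_i}.\tag{4.4}$$
*Any algebraic canonical coordinates in which the Hamilton–Jacobi equation of $H$ separates are obtained from $(\mu,\nu)$ by reordering the pairs and transforming each pair by itself.*

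*Proof.* We use a rank-two argument in the spirit of Hurtubise [21]. Put
$$\widetilde\omega_i=d\chi_i\wedge d\varphi_i,\qquad\omega_i=d\nu_i\wedge d\mu_i=\frac1{2y_i}\sum_j\mu_i^{n-j}dh_j\wedge d\mu_i.$$
By Proposition 7, the vector $\partial/\partial\mu_j|_h$ lies both in $T_j$ and in the plane of $(\mu_j,\nu_j)$. Its contraction with either $\widetilde\omega_i$ or $\omega_i$ is therefore $\delta_{ij}$ times its contraction with $\omega$. So the closed form $\beta=\widetilde\omega_i-\omega_i$ is pulled back from the space of $h$.

Now $0=\widetilde\omega_i\wedge\widetilde\omega_i=2\omega_i\wedge\beta+\beta\wedge\beta$. The terms containing $d\mu_i$ give $\sum_j\mu_i^{n-j}dh_j\wedge\beta=0$ for all $\mu_i$. Hence $dh_j\wedge\beta=0$ for every $j$, and $\beta=0$ because $n\ge3$. Thus $\varphi_i$ and $\chi_i$ are functions of $(\mu_i,\nu_i)$.

For the second statement, apply this to the tensor (1.1) built from the given coordinates. ∎

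Tensors of the form (4.4), with one polynomial $\varphi$ for all $i$, were constructed by Vanhaecke [13]. Proposition 8 is a converse to that construction.

## V. Classification of the QBH structures

### A. The complete list

**Proposition 9.** *Let $n\ge2$, and let $\theta$ be an algebraic QBH structure for (2.7). If $m\le2$, assume that $\theta$ is polynomial. Then there are constants $a,b,c$ such that*
$$\theta=a\theta_1+b\theta_0,\quad a\ne0\qquad(n\ge3),\tag{5.1}$$
$$\theta=(a+ch_1)\theta_1+(b+ch_2)\theta_0,\quad(a,c)\ne(0,0)\qquad(n=2).\tag{5.2}$$
*Conversely, all these tensors are polynomial QBH structures. They are Pfaffian, except for (5.2) with $c\ne0$.*

*Proof. Step 1: the eigenvalues on a leaf.* We have $dF(X_i)=(\rho/\varphi_i)\,dH(X_i)=0$. By Proposition 6, $F$ is a function of $h$. So $Y=\theta_0dF$ is constant on each leaf, and $\Phi Y=\rho X$.

Fix a very general leaf and write $\widetilde Q_i=(\tilde\mu_i,\tilde y_i)$ in (4.2). Form $\widetilde R$ and $\widetilde R_i$ from the $\tilde\mu_i$ as in (2.11). Then $dt_v=\sum v(\tilde\mu_i)\,d\tilde\mu_i/(2\tilde y_i)$. In terms of the constant functional $\ell(v)=Yt_v$, the choice $v=\widetilde R_i$ gives
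$$Y\tilde\mu_i=\frac{2\tilde y_i\,\ell(\widetilde R_i)}{\widetilde R'(\tilde\mu_i)},\qquad X\tilde\mu_i=-\frac{2\tilde y_i}{\widetilde R'(\tilde\mu_i)}.$$
Since $\partial/\partial\tilde\mu_i\in T_i$, we obtain $\varphi_i\,\ell(\widetilde R_i)=-\rho$ for every $i$.

For $i\ne j$ put $G=\widetilde R_i/(\lambda-\tilde\mu_j)$. Then
$$\frac{\varphi_i}{\ell(\lambda G)-\tilde\mu_i\,\ell(G)}=\frac{\varphi_j}{\ell(\lambda G)-\tilde\mu_j\,\ell(G)}.$$
The left side is independent of $\tilde\mu_j$ and the right side is independent of $\tilde\mu_i$. Hence
$$\varphi_i=\hat a\,\tilde\mu_i+\hat b,\tag{5.3}$$
where $\hat a\ne0$ and $\hat b$ are constant on the leaf and do not depend on $i$.

*Step 2: $\widetilde Q_i=Q_i$.* For $m\ge3$ this is Proposition 7. Let $m\le2$. By (5.3), $\varphi_i$ has poles at $\widetilde Q_i=\infty_\pm$. The last case in the proof of Proposition 7 shows that $\Theta+\gamma_0$ and $\Theta+\gamma_0+\varepsilon$ both lie in $\Delta$. By (a), both $\gamma_0$ and $\gamma_0+\varepsilon$ belong to $\{0,\varepsilon\}$.

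If $\gamma_0\ne0$, then $\varepsilon\ne0$ and $2\varepsilon=0$. This would give a pencil of degree two different from the hyperelliptic one, which is impossible for $g\ge2$. So $\gamma_0=0$, and (a) gives the claim.

As before, one ordering serves on all leaves. By continuity,
$$\varphi_i=\hat a(h)\mu_i+\hat b(h)$$
throughout the polydisc, with holomorphic $\hat a$ and $\hat b$.

*Step 3: the dependence on $h$.* By (2.12), $\partial h/\partial\nu_i=2y_iR_i/R'(\mu_i)$. For $i\neq j$, the canonical relation $\{\varphi_i,\varphi_j\}=0$ therefore reads
$$\frac{y_i}{R'(\mu_i)}(\mu_jd\hat a+d\hat b)(R_i)=\frac{y_j}{R'(\mu_j)}(\mu_id\hat a+d\hat b)(R_j).$$
For fixed $h$, the ratio $y_i/y_j$ is not a rational function of $\mu$. Hence
$$(\mu_jd\hat a+d\hat b)(R_i)=0,\qquad j\ne i.\tag{5.4}$$

If $n\ge3$, two choices of $j$ give $d\hat a(R_i)=d\hat b(R_i)=0$. The $R_i$ form a basis, so $\hat a$ and $\hat b$ are constants.

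If $n=2$, then $R_i=\lambda-\mu_j$. Comparing powers of $\mu_j$ in (5.4) gives
$$\frac{\partial\hat a}{\partial h_2}=\frac{\partial\hat b}{\partial h_1}=0,\qquad\frac{\partial\hat a}{\partial h_1}=\frac{\partial\hat b}{\partial h_2}.$$
Hence $\hat a=a+ch_1$ and $\hat b=b+ch_2$.

In both cases, with $c=0$ for $n\ge3$, relation (2.12) gives
$$\varphi_i=a\mu_i+b+cK(\mu_i)(\nu_i^2-\mu_i^\kappa).\tag{5.5}$$
The plane $T_i$ is spanned by $X_i$ and $\theta_0d\varphi_i$, and both lie in the plane of $(\mu_i,\nu_i)$. Thus $\theta=\hat a\theta_1+\hat b\theta_0$.

*Step 4: the converse.* By (5.5), the listed tensors have the form (4.4). They are therefore Poisson, compatible with $\theta_0$, and maximal. For $c=0$, equation (2.15) at $\lambda=-b/a$ gives (1.2), with $\rho$ a constant multiple of $\prod\varphi_i$.

For $n=2$ and $c\ne0$, take $F=\hat b/\hat a$. Then $dF=(c/\hat a)(\lambda\,dh_1+dh_2)$ at $\lambda=-\hat b/\hat a$, and (2.15) gives
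$$\theta\,dF=\frac{c\,\varphi_1\varphi_2}{\hat a^2}\,X.$$
Any other integrating factor differs from this one by a factor depending only on $F$. Since $\hat a$ and $F$ are independent, the structure is not Pfaffian. ∎

### B. The exceptional degrees $m=1,2$

The polynomiality hypothesis for $m\le2$ is necessary. To show this we use the description of Bäcklund transformations as translations on Jacobians [15].

**Proposition 10.** *For $m=1,2$ and every $n\ge2$ there are algebraic Pfaffian QBH structures not of the form (5.1) or (5.2).*

*Proof.* Here $g=n$, so $\mathcal A$ is a local isomorphism on each leaf. Fix a generic number $e$, and let $\gamma(h)\in J$ be the difference of the two points of $\Gamma$ over $\lambda=e$. The rule $(h,\mathcal A)\mapsto(h,\mathcal A+\gamma(h))$ defines an algebraic local isomorphism of the phase space.

In angle variables it is $t\mapsto t+\partial f/\partial h$, where $f(h)$ is the integral of $\nu\,d\lambda$ over a chain whose endpoints have fixed values of $\lambda$. So the map is canonical and preserves $H$. The pullback of $\theta_1$ is therefore an algebraic Pfaffian QBH structure.

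The sum of its eigenvalues, as a function on $J$, has a pole along $\Theta-\gamma(h)$. For generic $e$ this divisor is not contained in $\Delta$. For (5.1) and (5.2), the sum of the eigenvalues is regular on $J\setminus\Delta$. ∎

## VI. Concluding remarks

The agreement between Nijenhuis coordinates and Lax variables was observed in [5] for particular Poisson tensors. Proposition 9 shows that it is forced: every polynomial QBH structure of every one of these flows with $n\geq2$ is diagonal in the Lax variables. This includes the multidimensional Garnier ($m=1$, $k=0$) and Hénon–Heiles ($m=1$, $k=1$) systems. Proposition 6 shows that the integrating factor cannot be removed by choosing another maximal algebraic tensor.

Some restriction such as algebraicity is unavoidable. The local canonical maps $t\mapsto t+\partial f/\partial h$ preserve $H$ for an arbitrary function $f(h)$, and they carry $\theta_1$ to other holomorphic QBH structures.

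Three questions are not settled here: the classification of non-maximal tensors, the full list of non-polynomial algebraic structures for $m=1,2$, and the validity of Proposition 8 for $n=2$.
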